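\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\M{{\bf M}}

\begin{document}

\title[Log Sobolev extremals]{\bf A short proof of Zhang's theorem on Log Sobolev extremals on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q. S. Zhang proved that on a complete noncompact manifold with bounded geometry, the Log Sobolev functional has an extremal with Gaussian decay if its infimum lies strictly below its infimum at infinity, and that there may be no extremal if the two agree. We give a short proof of both statements. 1. Existence comes from one cut-off identity, applied to an arbitrary minimizing sequence. 2. Decay comes from inserting weighted copies of the extremal into the inequality that it saturates. 3. The counterexample is an explicit metric on a cylinder.
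\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of a theorem of Zhang \cite{Z1} on extremals of the Log Sobolev functional, or equivalently of Perelman's $W$ entropy. On a compact manifold extremals exist by the work of Rothaus \cite{Ro}, and Perelman \cite{P} used them to show that shrinking breathers of the Ricci flow are gradient solitons. In Euclidean space, Gaussians are extremals; see Gross \cite{G}. On a general noncompact manifold, the mass of a minimizing sequence may escape to infinity. Zhang gave a condition which prevents this, and showed by an example that it cannot be dropped.

His existence proof solves Dirichlet problems on an exhaustion, follows the maximum points of the solutions, and studies a Cheeger--Gromov limit when these points diverge. The decay is obtained from a barrier built on a smoothed distance function with bounded Hessian. Rimoldi and Veronelli \cite{RV}, whose work is the closest to Section 2 below, removed the Cheeger--Gromov limit and weakened the curvature assumptions. They retain the Dirichlet problems, mean value and gradient estimates for their solutions, and the smoothed distance function. See also Ma \cite{Ma}, who studies ground states of the $W$ functional by concentration compactness. For nonexistence, the only earlier proof known to us is the one in \cite{Z1}. It glues infinitely many components along longer and longer necks, tunes the infimum on each component inductively, and estimates the interaction through the necks.

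We now fix the setting and state the theorem.

\medskip
{\bf Basic assumptions.} $(\M,g)$ is a smooth, complete, connected, noncompact Riemannian manifold of dimension $n\ge2$. (On the real line, part (a) below is vacuous.) It has {\it bounded geometry}: for some constants $\alpha,\beta>0$,
\[
|Rm|\le\alpha,\qquad |B(x,1)|_g\ge\beta\quad\text{for all }x\in\M .
\]

We fix any point $0\in\M$ and put $d=d(x)=d(x,0)$. The scalar curvature is $R$, the $L^q$ norm is $\|\cdot\|_q$, and $\|u\|_{1,2}^2=\|u\|_2^2+\|\nabla u\|_2^2$. Integrals are over $\M$ unless indicated, and $C$ stands for a positive constant which need not be the same at each occurrence. With the convention $0\ln0=0$, the Log Sobolev functional is
\begin{equation}\label{L}
L(u)=L(u,g)=\int\big(4|\nabla u|^2+Ru^2-u^2\ln u^2\big)\,dg,\qquad u\in W^{1,2}(\M).
\end{equation}

\begin{definition}
For a nonempty open set $D\subset\M$, let
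\[
\lambda(D)=\inf\{L(u)\ |\ u\in C_0^\infty(D),\ \|u\|_2=1\}.
\]
Put $\lambda=\lambda(\M)$ and $\lambda_\infty=\lim_{r\to\infty}\lambda(\{d>r\})$, so that $\lambda\le\lambda_\infty$. An extremal is a function $v\in W^{1,2}(\M)$ with $\|v\|_2=1$ and $L(v)=\lambda$.
\end{definition}

The following is Theorem 1.1 of \cite{Z1}, with an explicit decay rate and an explicit example.

\begin{theorem}\label{main}
(a). Under the basic assumptions, if $\lambda<\lambda_\infty$, then $L$ has a smooth positive extremal $v$. For every $a\in(0,1/8)$ there is $A>0$ such that
\[
v(x)\le Ae^{-a\,d^2(x,0)},\qquad x\in\M .
\]

(b). Let $n\ge3$, and let $g_S$ be the metric of the unit sphere $S^{n-1}$. The manifold
\begin{equation}\label{example}
\M=\mathbb R\times S^{n-1},\qquad g=dz^2+e^{-2/\cosh z}\,g_S
\end{equation}
satisfies the basic assumptions and has $\lambda=\lambda_\infty$, but $L$ has no extremal on it.
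\end{theorem}

{\it Remark.} The proof of (a) uses bounded geometry only through a lower bound on $R$ and the Sobolev inequality (\ref{sob}) below. So (a) remains true if $|Rm|\le\alpha$ is weakened to a lower bound on the Ricci curvature. In \cite{RV}, a positive injectivity radius is assumed as well, and the decay requires a two-sided Ricci bound. Our decay estimate applies to every nonnegative extremal, whether or not $\lambda<\lambda_\infty$. In that generality the number $1/8$ is optimal, as the Euclidean extremal $(4\pi)^{-n/4}e^{-|x|^2/8}$ shows.

\medskip
The techniques are classical, and the simplification lies in how they are combined. The compactness argument is a form of Lions' principle \cite{Li}, carried out with the IMS localization formula \cite{CFKS}. It does not use the Euler--Lagrange equation. The integral decay estimate combines the ground state transformation with Herbst's argument \cite{Le}. For related Log Sobolev inequalities and concentration estimates in Ricci flow, see Carrillo and Ni \cite{CN} and Hein and Naber \cite{HN}. As in \cite{Z1}, pointwise bounds come from Moser's iteration \cite{Mo}, which we run globally with an exponential weight in the spirit of Davies \cite{Da}. Positivity is an instance of V\'azquez's maximum principle \cite{Vz}. In (b) we absorb the volume density into the test function, a standard substitution which Zhang used on asymptotically flat ends in \cite{Z2}. These arguments are all given in full. Apart from basic facts on Sobolev spaces and warped products, we quote only the Sobolev inequality and interior regularity for the linear Poisson equation.

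Parts (a) and (b) are proved in Sections 2 and 3. Section 4 translates the result to the $W$ entropy.

\section{Proof of Theorem \ref{main} (a): existence and decay}

On a complete manifold with Ricci curvature bounded below and $\inf_x|B(x,1)|_g>0$, Varopoulos' Sobolev inequality holds (see \cite[Chapter 3]{He}):
\begin{equation}\label{sob}
\|f\|_{n/(n-1)}\le C\big(\|\nabla f\|_1+\|f\|_1\big),\qquad f\in W^{1,1}(\M).
\end{equation}
Put $p=2+2/n$. H\"older's inequality and (\ref{sob}) with $f=u^2$ give, for $u\in W^{1,2}(\M)$ and $w\in L^2(\M)$,
\begin{equation}\label{mixed}
\int u^2|w|^{2/n}dg\le C\|u\|_{1,2}\|u\|_2\|w\|_2^{2/n}.
\end{equation}
In particular,
\begin{equation}\label{GN}
\|u\|_p^p\le C\|u\|_{1,2}\|u\|_2^{p-1}.
\end{equation}
The logarithm will be handled by the elementary bounds
\begin{equation}\label{log}
\ln s^2\le n|s|^{2/n},\qquad |(s^2\ln s^2)'|\le C(1+|s|^{p-1}).
\end{equation}
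Thus $L$ takes values in $(-\infty,+\infty]$, and when $L(u)<\infty$ each term in (\ref{L}) is integrable. Moreover
\begin{equation}\label{coercive}
L(u)\ge4\|u\|_{1,2}^2-C\|u\|_{1,2}-C\qquad\text{if }\|u\|_2=1 .
\end{equation}
Hence every $\lambda(D)$ is finite, and minimizing sequences are bounded in $W^{1,2}(\M)$.

We prove a few short lemmas before the theorem. The first removes the normalization from the definition of $\lambda(D)$. We write $\eta_j=\min\{1,(j-d)_+\}$. These functions have compact support, and $\eta_ju\to u$ in $W^{1,2}(\M)$ for each $u$ in that space.

\begin{lemma}\label{lemLS}
If $u\in W^{1,2}(\M)$ has support in the open set $D$ and $m=\|u\|_2^2$, then
\[
L(u)\ge\lambda(D)\,m-m\ln m .
\]
\end{lemma}

\begin{proof}
For nonzero $u\in C_0^\infty(D)$ this follows from $L(u/\sqrt m)=L(u)/m+\ln m$. A function $u$ with compact support in $D$ is a $W^{1,2}$ limit of such functions with supports in a fixed compact set, and $L$ passes to the limit by (\ref{GN}) and (\ref{log}). In general we may assume $L(u)<\infty$. Then $L(\eta_ju)\to L(u)$ by dominated convergence, since $|(\eta_ju)^2\ln(\eta_ju)^2|\le|u^2\ln u^2|+u^2$.
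\end{proof}

In the next four lemmas, $v$ is any nonnegative extremal. We begin with its equation, and with an identity which will give both the integral and the pointwise decay.

\begin{lemma}\label{lemEL}
The function $v$ is a weak solution of
\begin{equation}\label{EL}
4\Delta v=(R-\lambda-\ln v^2)\,v .
\end{equation}
If $h\in W^{1,2}_{loc}(\M)$ is bounded and $v\nabla h\in L^2$, then $u=hv$ satisfies
\begin{equation}\label{id}
4\int|\nabla u|^2dg=4\int v^2|\nabla h|^2dg+\int(\lambda-R+\ln v^2)\,u^2dg .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in W^{1,2}(\M)$ have compact support, and put $m(t)=\|v+t\varphi\|_2^2$. By Lemma \ref{lemLS}, the function $L(v+t\varphi)-\lambda m(t)+m(t)\ln m(t)$ is nonnegative, and it vanishes at $t=0$. By (\ref{log}) we may differentiate there, which gives
\[
4\int\nabla v\cdot\nabla\varphi\,dg=\int(\lambda-R+\ln v^2)\,v\varphi\,dg .
\]
This is (\ref{EL}). Now $h^2v\in W^{1,2}(\M)$, so we can take $\varphi=\eta_jh^2v$. We may let $j\to\infty$ because $Rv^2$ and $v^2\ln v^2$ are integrable. Since $\nabla v\cdot\nabla(h^2v)=|\nabla u|^2-v^2|\nabla h|^2$, the result is (\ref{id}).
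\end{proof}

The next lemma is Gaussian decay in integral form. Its proof needs no pointwise information on $v$.

\begin{lemma}\label{lemH}
Let $b=1-\ln\int e^{-d}v^2dg$. Then $\int e^{td}v^2dg\le e^{t^2+bt}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $N>0$ and $t\in\mathbb R$, put $f=\min\{d,N\}$, $h=e^{tf/2}$, $u=hv$ and $Z(t)=\int e^{tf}v^2dg=\|u\|_2^2$. We have $4|\nabla h|^2\le t^2h^2$ and $u^2\ln u^2=u^2\ln v^2+tfu^2$. So Lemma \ref{lemLS} and (\ref{id}) give
\[
\lambda Z-Z\ln Z\le L(u)\le\lambda Z+t^2Z-tZ' .
\]
The function $F(t)=t^{-1}\ln Z(t)$ is smooth on $\mathbb R$ because $Z(0)=1$, and the last inequality says that $F'\le1$. As $f\le d$, we have $F(-1)=-\ln Z(-1)\le b-1$. Hence $F(t)\le t+b$ for $t\ge0$. Now let $N\to\infty$.
\end{proof}

A second choice of $h$ turns this into a pointwise bound.

\begin{lemma}\label{lemM}
There is a constant $C$ such that, for every $t\ge0$,
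\[
v\le C(1+t)^{n/2}\,e^{2t^2+bt-td}\qquad\text{a.e. on }\M .
\]
\end{lemma}

\begin{proof}
Keep $f=\min\{d,N\}$ and put $w=e^{tf}v$. For $s\ge1$ and $K>1$, let
\[
\bar w=\max\{K^{-1},\min\{w,K\}\},\qquad h=e^{tf}\bar w^{s-1},\qquad u=hv=w\,\bar w^{s-1}.
\]
The constants below do not depend on $s,t,N,K$. Note that $u\in W^{1,2}(\M)$, being a Lipschitz function of $w$ which vanishes at $0$. Where $K^{-1}<w<K$ we have $u=w^s$, and elsewhere $\nabla\bar w=0$ a.e. Therefore $v|\nabla h|\le tu+(1-\frac1s)|\nabla u|$, and by convexity of the square,
\[
v^2|\nabla h|^2\le st^2u^2+\big(1-\tfrac1s\big)|\nabla u|^2 .
\]
Insert this in (\ref{id}). Using $\lambda-R+\ln v^2\le C+nv^{2/n}$, (\ref{mixed}) and $\|v\|_2=1$, we get
\[
\tfrac4s\|\nabla u\|_2^2\le4st^2\|u\|_2^2+C\|u\|_{1,2}\|u\|_2 .
\]
Hence $\|u\|_{1,2}\le Cs(1+t)\|u\|_2$, and (\ref{GN}) yields $\|u\|_p^p\le Cs(1+t)\|u\|_2^p$. As $K\to\infty$, we have $u\to w^s$ and $u\le w+w^s$. So if $w\in L^{2s}$, then
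\[
\|w\|_{ps}\le\big(Cs(1+t)\big)^{1/(ps)}\|w\|_{2s}.
\]
Apply this successively with $s=s_j=(p/2)^j$, $j=0,1,2,\dots$. Since $\sum1/(ps_j)=n/2$ and $\sum(\ln s_j)/s_j<\infty$, we obtain $\|w\|_\infty\le C(1+t)^{n/2}\|w\|_2$. By Lemma \ref{lemH}, $\|w\|_2\le e^{2t^2+bt}$. Letting $N\to\infty$ finishes the proof.
\end{proof}

It remains to consider regularity. Since $s\ln s^2$ is not smooth at $s=0$, we have to rule out zeros of $v$.

\begin{lemma}\label{lemP}
The function $v$ is smooth and positive.
\end{lemma}

\begin{proof}
By interior regularity \cite[Chapters 6, 8, 9]{GT}, a weak solution of $\Delta v=\Phi$ is $C^1$ if $\Phi$ is locally bounded, and is $C^{j+2,\gamma}_{loc}$ if $\Phi\in C^{j,\gamma}_{loc}$, $0<\gamma<1$. Lemma \ref{lemM} shows that $v$ is bounded. So $v\in C^1$, the right side of (\ref{EL}) is locally H\"older continuous, and $v\in C^2$. Repeating this, $v$ is smooth on the nonempty open set $\{v>0\}$. As $\M$ is connected, it suffices to show that this set has no boundary point.

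Suppose $x$ is one, so that $v(x)=0$. Choose a nearby point $y$ with $v(y)>0$ and a number $\rho$ with $d(x,y)<\rho<\operatorname{inj}(y)$. Put $r=d(\cdot,y)$, and choose $\delta>0$ such that $v>0$ on $\{r\le\delta\}$. On the compact annulus $\{\delta\le r\le\rho\}$, the function $r$ is smooth, and $\Delta r\le C$ and $R-\lambda\le C$ for some $C\ge2$. Let $J=e^{-tr}$, with $t>0$ so large that $J\le v$ on $\{r=\delta\}$ and $4(t^2-Ct)>C+2t\rho$.

Then $J-v\le e^{-t\rho}$ on the boundary of the annulus, while $J-v>e^{-t\rho}$ at $x$. So $J-v$ has a positive interior maximum. At that point $v<J<1$ and $\Delta J\le\Delta v$. Since $s(C-\ln s^2)$ is increasing on $[0,1]$, we find there
\[
4(t^2-Ct)J\le4\Delta J\le4\Delta v\le(C-\ln v^2)v\le(C-\ln J^2)J\le(C+2t\rho)J .
\]
This contradicts the choice of $t$.
\end{proof}

\medskip
{\bf Proof of Theorem \ref{main} (a).}
Choose $u_k\in C_0^\infty(\M)$ with $\|u_k\|_2=1$ and $L(u_k)\to\lambda$. By (\ref{coercive}) and Rellich's theorem, we may assume that $u_k$ converges to a function $v$ weakly in $W^{1,2}(\M)$, strongly in $L^2_{loc}$, and a.e. In particular $\|v\|_2\le1$.

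\medskip
{\it Step 1. No mass is lost.} Since $\lambda<\lambda_\infty$, there is $r_0$ such that $\Lambda=\lambda(\{d>r_0\})>\lambda$. For $r>r_0$, put
\[
\theta=\tfrac\pi2\min\{1,(d-r)_+\},\qquad A_r=\{r\le d\le r+1\}.
\]
Expanding the left side below, in which the cross terms cancel, we find
\[
L(u_k\cos\theta)+L(u_k\sin\theta)=L(u_k)+\int Eu_k^2\,dg,
\]
where $E=4|\nabla\theta|^2-\cos^2\theta\ln\cos^2\theta-\sin^2\theta\ln\sin^2\theta$. The function $E$ vanishes off $A_r$, and $E\le\pi^2+\ln2<11$.

Let $m_k=\|u_k\cos\theta\|_2^2\in[0,1]$. The function $u_k\sin\theta$ is supported in $\{d>r_0\}$, and its squared $L^2$ norm is $1-m_k$. As $-m\ln m\ge0$ on $[0,1]$, Lemma \ref{lemLS} gives
\[
\lambda m_k+\Lambda(1-m_k)\le L(u_k)+11\int_{A_r}u_k^2\,dg .
\]
Let $k\to\infty$. Since $\cos\theta$ has compact support, $m_k\to\|v\cos\theta\|_2^2\le\|v\|_2^2$. Thus
\[
(\Lambda-\lambda)\big(1-\|v\|_2^2\big)\le11\int_{A_r}v^2dg .
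\]
The right side tends to $0$ as $r\to\infty$. Hence $\|v\|_2=1$.

\medskip
{\it Step 2. The limit is an extremal.} Weak convergence and convergence of the norms give $u_k\to v$ in $L^2(\M)$, and then in $L^p(\M)$ by (\ref{GN}). Apply Fatou's lemma to the nonnegative functions
\[
(R-\inf R)\,u_k^2+n|u_k|^p-u_k^2\ln u_k^2 .
\]
Together with the weak lower semicontinuity of $\|\nabla u\|_2$, this gives $L(v)\le\lambda$. Equality holds by Lemma \ref{lemLS}. As $L(|v|)=L(v)$, we may take $v\ge0$.

\medskip
{\it Step 3. Regularity and decay.} By Lemma \ref{lemP}, $v$ is smooth and positive. So the bound in Lemma \ref{lemM} holds at every point $x$, for every $t\ge0$. The choice $t=d(x)/4$ gives
\[
v(x)\le C(1+d(x))^{n/2}\exp\Big(-\frac{d^2(x)}8+\frac{b\,d(x)}4\Big),
\]
which implies the stated bound for every $a<1/8$. \qed

\section{Proof of Theorem \ref{main} (b): nonexistence}

The idea is to compare (\ref{example}) with the round cylinder, of which it is a pinched version. We show that the pinching strictly raises the functional at every test function, and that the increase disappears when the function is moved to infinity. This is the familiar way in which a Schr\"odinger potential lying above its limit at infinity excludes a ground state. The point here is to produce such a potential from a metric.

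Write $k=n-1\ge2$ and $\psi(z)=1/\cosh z$, and consider on $\M=\mathbb R\times S^k$ the metrics
\[
g_0=dz^2+g_S,\qquad g=dz^2+e^{-2\psi}g_S .
\]
The function $\psi$ and its derivatives are bounded and tend to $0$ as $|z|\to\infty$. Also
\begin{equation}\label{psi}
0<\psi\le1,\qquad(\psi')^2=\psi^2\tanh^2z\le\psi .
\end{equation}
By the warped product formulas, the curvature operator of $g$ is diagonal, with sectional curvature $\psi''-(\psi')^2$ on planes containing $\partial_z$ and $e^{2\psi}-(\psi')^2$ on planes tangent to $S^k$. So the curvature is bounded, and
\begin{equation}\label{R}
R_g=k(k-1)e^{2\psi}+2k\psi''-k(k+1)(\psi')^2,\qquad R_{g_0}=k(k-1).
\end{equation}
Since $e^{-2}g_0\le g\le g_0$, the metric $g$ is complete and its unit balls have volume bounded from below. Thus $g$, like $g_0$, satisfies the basic assumptions.

Because $dg=e^{-k\psi}dg_0$, the map $w\mapsto v=e^{k\psi/2}w$ is an isometry of $L^2(g_0)$ onto $L^2(g)$. It preserves supports, and it is a bijection on $C_0^\infty$ and on $W^{1,2}$. We need only one lemma, in which $\nabla_S$ denotes the gradient on the unit sphere.

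\begin{lemma}\label{lemC}
For $w\in W^{1,2}(\M)$ and $v=e^{k\psi/2}w$,
\begin{equation}\label{compare}
L(v,g)=L(w,g_0)+\int\big[4(e^{2\psi}-1)|\nabla_Sw|^2+Vw^2\big]dg_0,
\end{equation}
where $V=k(k-1)(e^{2\psi}-1)-k\psi-k(\psi')^2$. Moreover $V>0$ everywhere, and $V\to0$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
We have
\[
4|\nabla v|_g^2\,dg=\big[(2\partial_zw+k\psi'w)^2+4e^{2\psi}|\nabla_Sw|^2\big]dg_0 .
\]
The cross term is $2k\psi'\partial_z(w^2)$. As $w^2\in W^{1,1}$ and $\psi',\psi''$ are bounded, we can integrate it by parts to get
\[
\int4|\nabla v|_g^2\,dg=\int\big[4(\partial_zw)^2+4e^{2\psi}|\nabla_Sw|^2+\big(k^2(\psi')^2-2k\psi''\big)w^2\big]dg_0 .
\]
The other two terms of the functional are
\[
R_gv^2dg=R_gw^2dg_0,\qquad -v^2\ln v^2\,dg=(-w^2\ln w^2-k\psi w^2)\,dg_0 .
\]
When we add these and use (\ref{R}), the terms in $\psi''$ cancel and (\ref{compare}) results. (Its two sides may both be $+\infty$.) Finally, $e^{2\psi}-1>2\psi$ and (\ref{psi}) give $V>2k(k-1)\psi-2k\psi\ge0$. The limit of $V$ is clear.
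\end{proof}

\medskip
{\bf Proof of Theorem \ref{main} (b).}
Let $\lambda_0$ be the infimum $\lambda(\M)$ for the metric $g_0$. It is finite by (\ref{coercive}). The numbers $\lambda$ and $\lambda_\infty$ refer to $g$.

\medskip
{\it Step 1. A strict lower bound.} Let $v=e^{k\psi/2}w\in W^{1,2}(\M)$ have norm $1$ in $L^2(g)$. By Lemma \ref{lemC}, and Lemma \ref{lemLS} for $g_0$,
\begin{equation}\label{strict}
L(v,g)\ge\lambda_0+\int Vw^2dg_0>\lambda_0 .
\end{equation}
In particular $\lambda\ge\lambda_0$.

\medskip
{\it Step 2. Translation to infinity.} Let $w\in C_0^\infty(\M)$ have norm $1$ in $L^2(g_0)$. Put $w_j(z,\cdot)=w(z-j,\cdot)$ and $v_j=e^{k\psi/2}w_j$. The supports of the $v_j$ leave every compact set, and $L(w_j,g_0)=L(w,g_0)$. Since $\psi$ and $V$ tend to $0$ at infinity, (\ref{compare}) gives $L(v_j,g)\to L(w,g_0)$. Hence $\lambda_\infty\le L(w,g_0)$. Taking the infimum over $w$, we conclude that
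\[
\lambda_\infty\le\lambda_0\le\lambda\le\lambda_\infty .
\]
So these three numbers are equal, and by (\ref{strict}) there is no extremal. \qed

\section{The $W$ entropy}

For $\tau>0$ and $\|v\|_2=1$, Perelman's entropy is
\[
W(g,v,\tau)=\int\big[\tau(4|\nabla v|^2+Rv^2)-v^2\ln v^2\big]dg-\frac n2\ln(4\pi\tau)-n .
\]
Define $\mu(g,\tau)$, $\mu_\infty(g,\tau)$ and extremals of $W$ as we defined $\lambda$, $\lambda_\infty$ and extremals of $L$. The function $\tau^{n/4}v$ has norm $1$ in $L^2(\tau^{-1}g)$, and
\[
W(g,v,\tau)=L(\tau^{n/4}v,\tau^{-1}g)-\frac n2\ln(4\pi)-n .
\]
Rescaling preserves bounded geometry. So Theorem \ref{main} gives the entropy form of Zhang's theorem, from which the applications to Ricci flow in \cite[Section 4]{Z1} start.

\begin{corollary}
Let $\tau>0$.

(a). Under the basic assumptions, if $\mu(g,\tau)<\mu_\infty(g,\tau)$, then $W(g,\cdot,\tau)$ has a smooth positive extremal $v$. For each $a\in(0,1/(8\tau))$ there is $A>0$ such that $v\le Ae^{-ad^2}$.

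(b). If $g$ is the metric (\ref{example}), then $\mu(\tau g,\tau)=\mu_\infty(\tau g,\tau)$, and $W(\tau g,\cdot,\tau)$ has no extremal.
\end{corollary}

\begin{thebibliography}{CFKS}

\bibitem[CN]{CN} J. A. Carrillo and L. Ni, {\it Sharp logarithmic Sobolev inequalities on gradient solitons and applications}, Comm. Anal. Geom. 17 (2009), 721--753.

\bibitem[CFKS]{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, {\it Schr\"odinger operators, with application to quantum mechanics and global geometry}, Springer, 1987.

\bibitem[Da]{Da} E. B. Davies, {\it Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[G]{G} L. Gross, {\it Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem[He]{He} E. Hebey, {\it Nonlinear analysis on manifolds: Sobolev spaces and inequalities}, Courant Lecture Notes in Mathematics 5, 1999.

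\bibitem[HN]{HN} H.-J. Hein and A. Naber, {\it New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014), 1543--1561.

\bibitem[Le]{Le} M. Ledoux, {\it The concentration of measure phenomenon}, Amer. Math. Soc., 2001.

\bibitem[Li]{Li} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem[Ma]{Ma} L. Ma, {\it New results about the lambda constant and ground states of the $W$-functional}, Adv. Nonlinear Stud. 20 (2020), 651--661.

\bibitem[Mo]{Mo} J. Moser, {\it A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. 13 (1960), 457--468.

\bibitem[P]{P} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

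\bibitem[RV]{RV} M. Rimoldi and G. Veronelli, {\it Extremals of Log Sobolev inequality on non-compact manifolds and Ricci soliton structures}, Calc. Var. Partial Differential Equations 58 (2019), Art. 66.

\bibitem[Ro]{Ro} O. S. Rothaus, {\it Logarithmic Sobolev inequalities and the spectrum of Schr\"odinger operators}, J. Funct. Anal. 42 (1981), 110--120.

\bibitem[V]{Vz} J. L. V\'azquez, {\it A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem[Z1]{Z1} Q. S. Zhang, {\it Extremal of Log Sobolev inequality and $W$ entropy on noncompact manifolds}, J. Funct. Anal. 263 (2012), 2051--2101; arXiv:1105.1544.

\bibitem[Z2]{Z2} Q. S. Zhang, {\it A no breathers theorem for some noncompact Ricci flows}, arXiv:1205.0334.

\end{thebibliography}

\end{document}
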